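\documentclass[a4paper,10pt]{amsart}
\usepackage[english]{babel}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\mr}{\mathrm}
\newcommand{\mb}{\mathbf}
\newcommand{\mc}{\mathcal}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Fl}{\mathcal{F}l}

\title{Flat Linear Degenerations of Affine Flag Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine which linear degenerations of affine partial flag varieties of type A are flat, which of these are reduced, and which are irreducible, after completing them in thick Sato Grassmannians. The irreducible ones are normal local complete intersections with rational singularities. For all flat torus invariant degenerations we prove a Borel--Weil theorem: the homogeneous coordinate ring is quadratic, and its characters are those of affine $\mathfrak{gl}_n$.
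\end{abstract}

\maketitle

%-------------------------------------------------------------------
\section*{Introduction}
%-------------------------------------------------------------------
This article builds on the linear degenerations of flag varieties, introduced by G.~Cerulli Irelli, X.~Fang, E.~Feigin, G.~Fourier and M.~Reineke in \cite{CFFFR17}. They arise when the inclusions in a flag are replaced by arbitrary linear maps, and they include the degenerate flag varieties of \cite{Fei12,CFR12}. The flat locus and the flat irreducible locus of this family are described by rank conditions \cite{CFFFR17,CFFFR20}. Borel--Weil theorems were proven by E.~Feigin and M.~Finkelberg \cite{FF13} and in \cite{CFFFR20}. The description of the flat irreducible locus was recently extended to Dynkin quivers in \cite{CFR26}.

Much less is known in affine type. E.~Feigin, M.~Finkelberg and M.~Reineke introduced the degenerate affine Grassmannian and studied the flatness of one family over the affine line \cite[Section~2.4]{FFR17}. They noticed two anomalies, already for $\mathfrak{gl}_1$: the finite approximations change their dimension, and the space of sections of the Pl\"ucker bundle becomes smaller. A.~P\"utz defined linear degenerations of the affine flag variety and approximated them by quiver Grassmannians for the cycle \cite{Pue22}. For one degeneration he showed that the components of the approximations are normal and Cohen--Macaulay with rational singularities. For the other nilpotent ones he constructed cellular decompositions, and he left their geometry as an open problem \cite[Section~5.7]{Pue22}.

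Our goal is to establish the affine counterparts of the flatness and Borel--Weil theorems. We complete the degenerations inside Sato's Grassmannian of subspaces of Laurent series, in the way that M.~Kashiwara's thick flag manifold \cite{Kas89} completes the affine flag variety. The completions are schemes, and locally they are products of a scheme of finite type with an affine space. In the torus invariant case they have the same homogeneous coordinate ring as the ind-schemes of \cite{Pue22}.

\subsection*{Main Results}
We treat all parahoric types, and all tuples of maps which differ from the shift in finitely many matrix entries. They need not be nilpotent. Flatness, reducedness and irreducibility are governed by one numerical function on the representations of the cycle. It has to be tested on the bricks, on the indecomposables and on the simples, respectively (Theorem~\ref{thm:loci}). The irreducible degenerations are normal with rational singularities. The components of the other flat degenerations are parametrised in Theorem~\ref{thm:components}. In contrast to \cite{CFFFR17}, a flat degeneration can be non-reduced, and it can have infinitely many components.

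For every flat torus invariant degeneration, Theorem~\ref{thm:BW} gives the cohomology of the dominant line bundles, the character of the coordinate ring and its defining equations. Theorem~\ref{thm:thin} shows that the reduced ind-varieties have the Weyl--Kac characters of $\wh{\mathfrak{sl}}_n$, under two further explicit conditions. This applies to all partial degenerations of \cite{Pue22} except the last one. For the last one, which is the degenerate affine flag variety, the flat limit has infinitely many components, and the closure of the reduced ind-variety contains only one of them (Corollary~\ref{cor:partial}). This explains the missing sections in \cite{FFR17}. As an application we extend a character identity of B.~Feigin and A.~Stoyanovsky from $\wh{\mathfrak{sl}}_2$ to $\wh{\mathfrak{sl}}_n$ (Corollary~\ref{cor:FS}).

\subsection*{Methods and Structure}
Section~\ref{sec:quivers} collects what we need about quivers, and the main theorems are stated in Section~\ref{sec:main}. In Section~\ref{sec:models} we replace the finite dimensional subvarieties of \cite{FFR17,Pue22} by finite dimensional quotients, which are open in quiver Grassmannians for a zigzag quiver. We stratify them by the torsion of the subrepresentation. This is an affine version of the method of \cite{CFFFR17}. The same stratification works for jets, so that M.~Musta\c{t}\u{a}'s criterion \cite{Mus01} yields rational singularities.

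In Section~\ref{sec:cohomology} we combine a Koszul complex with Bott's theorem, as in the geometric technique of \cite{Wey03}. The reduction to finite dimensional Grassmannians uses a lower bound for the weights of local cohomology, an idea which we take from C.~Teleman \cite{Tel00}. In Section~\ref{sec:thin} we split off a Heisenberg factor and return to the ind-varieties.

Our statements about singularities concern the completions and not the approximations of \cite{Pue22}. We do not determine the singularities of single components of a reducible degeneration. The Borel--Weil theorem is proven only in the torus invariant case.

%-------------------------------------------------------------------
\section{Representations of Quivers}\label{sec:quivers}
%-------------------------------------------------------------------
We work over $\C$. We write $[E,G]$ and $[E,G]^1$ for the dimensions of $\Hom(E,G)$ and $\Ext^1(E,G)$, and $\langle E,G\rangle$ for their difference. A \textbf{brick} is a representation with $[E,E]=1$. Two representations are \textbf{orthogonal} if $[E,G]=[G,E]=0$.

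\subsection{Quiver Grassmannians}
Quiver Grassmannians carry their natural scheme structure. The following facts are standard \cite{Sch92,CFR12}. The tangent space at $U\subset M$ is $\Hom(U,M/U)$, and every component has dimension at least $\langle U,M/U\rangle$. If $[U,M/U]^1=0$, the quiver Grassmannian is smooth of this dimension at $U$. If $M$ varies in a family, the relative quiver Grassmannian is smooth over the base at such a point.

\subsection{The Equioriented Cycle}
Let $\Delta_r$ be the quiver with vertices $i\in\Z_r$ and arrows $i\to i+1$. The path once around the cycle defines an endomorphism $t$ of every representation. The finite dimensional indecomposables are uniserial and of two kinds. For integers $a\le b$, the nilpotent representation $E[a,b]$ has a basis $e_a\mapsto\dots\mapsto e_b\mapsto0$, with $e_j$ over the vertex $j$. For $\lambda\in\C^*$, the representation $E_\lambda(\ell)$ has dimension vector $(\ell,\dots,\ell)$, and $t$ acts by a Jordan block with eigenvalue $\lambda$. We have
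\begin{equation}\label{eq:hom}
\big[E[a,b],E[c,d]\big]=\#\{k\in r\Z : c\le a+k\le d\le b+k\}.
\end{equation}
The bricks are the $E[a,b]$ with $b-a<r$ and the $E_\lambda(1)$. Any other indecomposable $G$ contains a unique brick $T$ of dimension vector $(1,\dots,1)$. It has a filtration, starting with $T$, whose $[G,G]$ factors are bricks isomorphic to subrepresentations of $T$.

The \textbf{torsion} $T(U)$ of a finitely generated representation $U$ is its largest finite dimensional subrepresentation. The quotient $U/T(U)$ is a periodic chain of $\C[t]$-lattices and has an adapted basis. Hence it is a direct sum of the projectives $P_i$ attached to the vertices, and $U\cong T(U)\oplus U/T(U)$.

\begin{lma}\label{lma:bricks}
Let $T$ be a direct sum of pairwise orthogonal bricks, and let $E\ne0$ be a subrepresentation of one of them. Then $\langle E,T\rangle\ge0$. In case of equality there is an exact sequence $0\to T'\to G\to E\to0$, where $T'$ is one of the bricks and $G$ is indecomposable.
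\end{lma}
\begin{proof}
For $E=E_\lambda(1)$ we have $\langle E,T\rangle=0$ and take $G=E_\lambda(2)$. Now let $E=E[a,b]$ lie in the summand $E[a_0,b]$. Then $\langle E,T\rangle=\dim T_a-\dim T_{b+1}$. Consider all intervals $[c,d]\subset\Z$ such that $E[c,d]$ is a summand of $T$. By \eqref{eq:hom}, two of them are disjoint, or nested with different left ends and different right ends. The interval $[a_0,b]$ contains $a$ but not $b+1$. An interval containing $b+1$ but not $a$ is disjoint from $[a_0,b]$, so it has the form $[b+1,d]$. There is at most one of these, and in case of equality we take $G=E[a,d]$.
\end{proof}

\subsection{The Zigzag Quiver}
Let $\Xi_r$ have the vertices $i',i''$ and the arrows
\[ \iota_i:i'\to i'',\qquad \phi_i:i'\to(i+1)''\qquad(i\in\Z_r). \]
We identify finite dimensional representations of $\Delta_r$ with those of $\Xi_r$ in which all $\iota_i$ are bijective. They form a union of tubes. The Auslander--Reiten translation $\tau$ is an exact autoequivalence of this subcategory. For $E$ in it and any $W$ we have $[E,W]^1=[W,\tau E]$ and $\langle W,\tau E\rangle=-\langle E,W\rangle$, see \cite{CB92}.

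If all $\iota_i$ are injective on $W$, its \textbf{torsion} $T(W)$ is the largest subrepresentation on which they are bijective. We call such a $W$ \textbf{torsion free} if $T(W)=0$. The quotient $W/T(W)$ is torsion free.

\begin{lma}\label{lma:ext}
Let $D=\C[\varepsilon]/(\varepsilon^{k+1})$, and let $W,Q$ be representations of $\Xi_r$ in finitely generated $D$-modules. Assume that $W$ is torsion free, that $Q$ is free at each vertex, and that all $\iota_i$ are surjective on $Q$. Then
\[ \dim\Hom_{D\Xi_r}(W,Q)=\langle W,Q/\varepsilon Q\rangle. \]
For $k=0$ this says that $[W,Q]^1=0$.
\end{lma}
\begin{proof}
The morphisms form the kernel of the usual map
\[ \bigoplus_v\Hom_D(W_v,Q_v)\longrightarrow\bigoplus_{\alpha:v\to v'}\Hom_D(W_v,Q_{v'}). \]
The dimensions of the two sides differ by $\langle W,Q/\varepsilon Q\rangle$, so we have to show surjectivity. Since $Q$ is free, the coefficient of $\varepsilon^k$ in the trace identifies the dual of $\Hom_D(W_v,Q_{v'})$ with $\Hom_D(Q_{v'},W_v)$. A linear form on the cokernel is therefore a tuple of maps $\xi_i:Q_{(i+1)''}\to W_{i'}$ and $\eta_i:Q_{i''}\to W_{i'}$ with
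\[ \xi_i\phi_i+\eta_i\iota_i=0,\qquad \phi_{i-1}\xi_{i-1}+\iota_i\eta_i=0. \]
The first equation gives $\mr{im}\,\eta_i\subset\mr{im}\,\xi_i$. The second then gives $\phi_{i-1}(\mr{im}\,\xi_{i-1})\subset\iota_i(\mr{im}\,\xi_i)$. Thus the images of the $\xi_i$ lie in $T(W)=0$, and all the maps vanish.
\end{proof}

%-------------------------------------------------------------------
\section{Linear Degenerations and their Completions}\label{sec:main}
%-------------------------------------------------------------------
\subsection{The Thick Sato Grassmannian}
Let $V$ have the basis $(v_j)_{j\in\Z}$, and let $\wh V$ be the space of series $\sum_{j\ge j_0}c_jv_j$. Let $V_a$ be spanned by the $v_j$ with $j\le a$, and let $F^a$ consist of the series supported in $j>a$. The shift $s_k$ sends $v_j$ to $v_{j+k}$.

The \textbf{thick Sato Grassmannian} $\mb{SGr}$ parametrises the subspaces $U\subset\wh V$ for which $U\to\wh V/F^0$ has finite dimensional kernel and cokernel and has index zero. Its coordinate points are indexed by the sets $S\subset\Z$ obtained from $\Z_{\le0}$ by exchanging finitely many elements. These correspond to partitions, whose size we denote by $|S|$. The scheme $\mb{SGr}$ is covered by the charts $\mr{Spec}\,\C[x_{ab}:a\in S,\,b\notin S]$. On such a chart the tautological sheaf $\mc U$ and its annihilator $\mc U^\perp$ have the bases
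\[ u_a=v_a+\sum_{b\notin S}x_{ab}v_b\quad(a\in S),\qquad \ell_b=v_b^*-\sum_{a\in S}x_{ab}v_a^*\quad(b\notin S). \]
The open subscheme $\mb{SGr}^N$ is defined by $U+F^{-N}=\wh V$ and $U\cap F^N=0$. It is the union of the charts with $\Z_{\le-N}\subset S\subset\Z_{\le N}$.

\subsection{The Flat, the Reduced and the Irreducible Locus}
Fix positive integers $m_i$ for $i\in\Z_r$, with sum $n$. Let $R_N$ be the affine space of tuples $f=(f_i)$, such that the matrix of $f_i-s_{-m_i}$ is supported in the rows and columns $-N<j\le N$. Each $f\in R:=\bigcup_NR_N$ defines a representation $M=(\wh V,f_i)$ of $\Delta_r$. For $f\in R_N$ and $|a|\ge N$, the space $V_a$ is a finitely generated subrepresentation.

\begin{defi}
The \textbf{completed linear degeneration} of $f\in R$ is
\[ X_f:=\big\{(U_i)\in\mb{SGr}^{\times r}: f_iU_i\subset U_{i+1}\text{ for all }i\in\Z_r\big\}, \]
with the scheme structure given on charts by the equations $e^i_{ab}:=\ell^{i+1}_b(f_iu^i_a)$. We call $f$ \textbf{flat} if, whenever $f\in R_N$, the family of these schemes over $R_N$ is flat at all points of $X_f$.
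\end{defi}

Let $X_f^N$ be the open part where all $U_i\in\mb{SGr}^N$. The closed subschemes $\Fl^f_N$, given by $V_{-N}\subset U_i\subset V_N$, are quiver Grassmannians for $\Delta_r$. Their union is an ind-scheme $\Fl^f$. For $f_i=s_{-m_i}$ its points form the affine partial flag variety of $\mr{SL}_n$ with steps $m_i$. For $r=n$ we obtain the linear degenerations of \cite[Section~5]{Pue22}, and $r=1$ is the case of the affine Grassmannian.

For a finite dimensional representation $E$ of $\Delta_r$ we put
\[ m(E):=\sum_im_i\dim E_i,\qquad \gamma(E):=[E,M]-m(E). \]
This is a corank function, because
\[ \big[E[a,b],M\big]=\dim\ker(f_b\circ\dots\circ f_a),\qquad [E_\lambda(\ell),M]=\dim\ker\big((t-\lambda)^\ell:M_0\to M_0\big). \]
The number $[E_\lambda(1),M]$ takes the same value $\sigma=\sigma(f)\le n$ for all but finitely many $\lambda\in\C^*$ (Lemma~\ref{lma:hom}). These $\lambda$, and the corresponding $E_\lambda(\ell)$, are called \textbf{ordinary}. All other indecomposables are \textbf{special}.

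By Proposition~\ref{prop:model}, the scheme $X_f$ is locally of the form $Y\times\mathbb A^\infty$, with $Y$ of finite type. Statements about its singularities refer to $Y$.

\begin{thm}\label{thm:loci}
Let $f\in R$.
\begin{enumerate}
\item The tuple $f$ is flat if and only if $\gamma(E)\le1$ for all bricks $E$. In this case $X_f$ is a local complete intersection.
\item The tuple $f$ is flat and $X_f$ is reduced if and only if $\gamma(E)\le1$ for all indecomposable $E$.
\item The scheme $X_f$ is irreducible if and only if $\gamma(E)\le0$ for all simple $E$ and $\sigma<n$. In this case $f$ is flat, and $X_f$ is normal with rational singularities.
\end{enumerate}
\end{thm}

Explicitly, $f$ is flat if and only if $\dim\ker(f_b\circ\dots\circ f_a)\le m_a+\dots+m_b+1$ for $0\le b-a<r$, and no eigenspace of $t$ on $M_0$ has dimension above $n+1$.

An indecomposable $E$ is \textbf{critical} if $\gamma(E)=[E,E]$. Let $\mc C$ consist of all finite sets of pairwise orthogonal critical representations, up to isomorphism. For $C\in\mc C$ and $d\ge0$, consider the points $U$ for which $T(U)$ is the direct sum of the members of $C$ and of $d$ pairwise non-isomorphic ordinary simples. Let $X_{C,d}$ be the closure of this set.

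\begin{thm}\label{thm:components}
Let $f$ be flat. If $\sigma<n$, then $C\mapsto X_{C,0}$ is a bijection from $\mc C$ to the set of irreducible components of $X_f$. If $\sigma=n$, the components are the non-empty $X_{C,d}$. They are pairwise distinct, and for each $C$ all sufficiently large $d$ occur.
\end{thm}

\subsection{Homogeneous Coordinate Rings}
Let $n\ge2$. We call $f$ \textbf{homogeneous} if $f_i=s_{-m_i}\circ\mr{pr}_{J_i}$, where the projection $\mr{pr}_{J_i}$ kills the $v_j$ with $j$ in a finite set $J_i$. If we multiply these $v_j$ by $\hbar\ne0$ instead, we get a tuple which is diagonally conjugate to the shift. Thus $X_f$ is the special fibre of a family over $\mathbb A^1$ whose other fibres are non-degenerate.

The $n$ orbits of $(i,j)\mapsto(i+1,j-m_i)$ on $\Z_r\times\Z$ are called \textbf{strings}. Each spans a direct summand of $M$. A string is \textbf{cut} if it contains some $(i,j)$ with $j\in J_i$. For every $\lambda\ne0$, a cut string contributes one to $[E_\lambda(1),M]$ and an uncut string contributes zero. So all $\lambda\ne0$ are ordinary, and $\sigma$ is the number of cut strings.

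Let $\alpha_j$ and $\Lambda_j$, for $j\in\Z_n$, be the simple roots and fundamental weights of $\wh{\mathfrak{sl}}_n$, and let $\delta=\sum\alpha_j$. Put $n_i=m_0+\dots+m_{i-1}$. Choose elements $d(j)$ of the root lattice with $d(j+1)-d(j)=\alpha_j$, and give $v_j$ over the vertex $i$ the degree $d(j+n_i)$. This defines a torus action, with
\[ \deg x^i_{ab}=d(b+n_i)-d(a+n_i),\qquad \deg e^i_{ab}=d(b+n_i+m_i)-d(a+n_i). \]
The Pl\"ucker coordinates $p^i_S$ are homogeneous, and we give $p^i_{\Z_{\le0}}$ the degree zero. The heights of these three degrees are $b-a$, $\,b-a+m_i$ and $|S|$.

For $\Lambda=\sum k_i\Lambda_{n_i}$ with $k_i\ge0$, let $\mc O(\Lambda)=\boxtimes_i\,\mc O(k_i)$, and let $L(\Lambda)$ be the irreducible $\wh{\mathfrak{sl}}_n$-module of highest weight $\Lambda$. Let $\C[\Fl^f]$ be the polynomial ring in the $p^i_S$, modulo the multihomogeneous polynomials which vanish on all schemes $\Fl^f_N$. Define $\C[\Fl^f_{\mr{red}}]$ in the same way with the reduced schemes. Both rings are graded by $\Lambda$ and by the degree $\beta$.

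Let $S$ and $S'$ arise from index sets by removing and by adding one element, respectively. For $0\le\ell\le r$ let $g=f_{i+\ell-1}\circ\dots\circ f_i$. The inclusion $gU_i\subset U_{i+\ell}$ gives the incidence relations
\begin{equation}\label{eq:quadrics}
\sum_{a\notin S,\ b\in S'}\pm\,g_{ba}\;p^i_{S\cup a}\;p^{i+\ell}_{S'\setminus b}=0,
\end{equation}
with the usual signs. The sums are finite. For $\ell=0$ they are the Pl\"ucker relations.

\begin{thm}\label{thm:BW}
Let $f$ be homogeneous and flat, and let $\Lambda\ne0$.
\begin{enumerate}
\item For each $\beta$ and all large $N$ we have $H^0(X^N_f,\mc O(\Lambda))_\beta=\C[\Fl^f]_{\Lambda,\beta}$ and $H^j(X^N_f,\mc O(\Lambda))_\beta=0$ for $j>0$.
\item $\displaystyle\sum_\beta\dim\C[\Fl^f]_{\Lambda,\beta}\;e^{\Lambda-\beta}=\mr{ch}\,L(\Lambda)\cdot\prod_{k\ge1}(1-e^{-k\delta})^{-1}$.
\item The quadrics \eqref{eq:quadrics} are defining relations of $\C[\Fl^f]$.
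\end{enumerate}
\end{thm}

\begin{thm}\label{thm:thin}
Let $f$ be homogeneous with $\sigma<n$, and assume $\gamma(E)\le1$ for all indecomposable $E$. Then
\[ \sum_\beta\dim\C[\Fl^f_{\mr{red}}]_{\Lambda,\beta}\;e^{\Lambda-\beta}=\mr{ch}\,L(\Lambda) \]
for all $\Lambda$. The ring $\C[\Fl^f_{\mr{red}}]$ is defined by the quadrics \eqref{eq:quadrics} and by the linear relations which say that each $t^k$, $k\ge1$, acting as a derivation on the semi-infinite wedge space, annihilates the Pl\"ucker vector of each $U_i$.
\end{thm}

\begin{rem}
In the non-degenerate case, the equations of thick flag manifolds were found by S.~Kato \cite{Kat20}. For linear equations of the affine Grassmannian in the Sato Grassmannian, see D.~Muthiah, A.~Weekes and O.~Yacobi \cite{MWY22}.
\end{rem}

%-------------------------------------------------------------------
\section{Quiver Grassmannians for the Zigzag Quiver}\label{sec:models}
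%-------------------------------------------------------------------
\subsection{Finite Dimensional Models}
For $f\in R_N$ we define a representation $\wt M$ of $\Xi_r$ by
\[ \wt M_{i'}=F^{-N}/F^{N+m_i},\qquad \wt M_{i''}=F^{-N-m_{i-1}}/F^N. \]
The map $\iota_i$ is induced by the identity, and $\phi_i$ by $f_i$. A point $U\in X^N_f$ gives the subrepresentation
\[ \wt U_{i'}=U_i\cap F^{-N},\qquad \wt U_{i''}=U_i\cap F^{-N-m_{i-1}}, \]
with dimensions $N$ and $N+m_{i-1}$. In the quiver Grassmannian of this dimension vector, let $Y^N$ be the open subscheme where the $\iota_i$ are injective on the subrepresentation $\wt U$ and surjective on the quotient $\wt Q=\wt M/\wt U$. The quotient has dimensions $N+m_i$ at $i'$ and $N$ at $i''$. Hence
\begin{equation}\label{eq:euler}
\langle\wt U,\wt Q\rangle=2Nn,\qquad\langle E,\wt Q\rangle=m(E)
\end{equation}
for all finite dimensional representations $E$ of $\Delta_r$.

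\begin{prop}\label{prop:model}
The map $X^N_f\to Y^N$ is Zariski locally trivial with fibre $\mathbb A^\infty$. The tuple $f$ is flat if and only if $\dim Y^N\le2Nn$ for all large $N$. In this case $Y^N$ is a local complete intersection of pure dimension $2Nn$, and the Koszul complex of the $e^i_{ab}$ is a resolution of $\mc O_{X_f}$.
\end{prop}
\begin{proof}
Fix a chart $(S_i)$ of $X^N_f$. We have
\[ e^i_{ab}=(f_iu^i_a)_b-\sum_{c\in S_{i+1}}x^{i+1}_{cb}\,(f_iu^i_a)_c . \]
The corresponding chart of $Y^N$ has as coordinates those $x^i_{ab}$ with $a>-N$ and $b\le N+m_i$, or with $a>-N-m_{i-1}$ and $b\le N$. There are $rN^2+2Nn$ of them. Its equations are the $rN^2$ polynomials $e^i_{ab}$ with $a>-N$ and $b\le N$.

For $b>N$, the polynomial $e^i_{ab}$ equals $x^i_{a,b+m_i}$ plus a polynomial in variables with smaller second index. These equations eliminate the $x^i_{ab}$ with $b>N+m_i$. For $b\le N$ and $a\le-N$, the polynomial $e^i_{ab}$ equals $-x^{i+1}_{a-m_i,b}$ plus a polynomial in variables with larger first index, none of which has just been eliminated. These equations eliminate the $x^i_{ab}$ with $a\le-N-m_{i-1}$ and $b\le N$. The variables with $a\le-N$ and $N<b\le N+m_i$ remain free. This proves the first claim, also in the family over $R_N$.

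In this family, the equation $e^i_{ab}$ of $Y^N$ can be solved for the entry $(f_i)_{ba}$, which occurs in no other equation. So the chart of the total space is an affine space of dimension $\dim R_N+2Nn$. A morphism of smooth varieties is flat at a point exactly if the fibre has the expected dimension there. The criterion follows, since the $X^N_f$ exhaust $X_f$ and flatness is stable under base change. In the flat case the equations of $Y^N$ form a regular sequence, and we pass to the direct limit of their Koszul complexes.
\end{proof}

\begin{lma}\label{lma:hom}
For finite dimensional $E$ we have $\Hom(E,M)\cong\Hom(E,\wt M)$. Every $U\in X^N_f$ is finitely generated, and $T(U)=T(\wt U)$. There is a number $\sigma\le n$ such that $[E_\lambda(1),M]=\sigma$ for almost all $\lambda$, and for these $\lambda$ we have $[E_\lambda(\ell),M]=\sigma\ell$.
\end{lma}
\begin{proof}
The map $f_i$ induces the shift $\wh V/F^{-N}\to\wh V/F^{-N-m_i}$. Hence every finite dimensional subrepresentation of $M$ lies in $F^{-N}$, and $T(U)=T(\wt U)$. If $C_i$ is a complement of $\wt U_{i'}$ in $\wt U_{i''}$, the same observation gives
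\begin{equation}\label{eq:gen}
U_i=\wt U_{i'}\oplus C_i\oplus f_{i-1}C_{i-1}\oplus f_{i-1}f_{i-2}C_{i-2}\oplus\cdots.
\end{equation}
A morphism $\psi:E\to\wt M$ has a unique lift to $M$. Indeed, for $b>N$ the coefficient of $v_{b+m_i}$ in $\psi_i$ has to be the coefficient of $v_b$ in the composition $E_i\to E_{i+1}\to\wh V$, and this is a recursion.

It follows that $\Hom(E_\lambda(\ell),M)$ is the kernel of a fixed matrix over $\C[t]$, reduced modulo $(t-\lambda)^\ell$. Its Smith normal form gives $\sigma$. Finally $t-\lambda$ is injective on $V_N$ for almost all $\lambda$. On $\wh V/V_N$ it is surjective with kernel of dimension $n$. So $\sigma\le n$.
\end{proof}

Let $T=T(\wt U)$. By Lemma~\ref{lma:ext} we have $[\wt U/T,\wt Q]^1=0$. Thus the tangent space of $Y^N$ at $\wt U$ has dimension
\begin{equation}\label{eq:tangent}
2Nn+[T,\wt Q]^1 .
\end{equation}

\subsection{Stratification by Torsion}
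For a finite dimensional $T\subset M$, let $X(T)$ be the set of $U\in X_f$ with $T(U)=T$. Let $Y^N(T)$ be the corresponding subset of $Y^N$. It is open in a quiver Grassmannian of $\wt M/T$, and its preimage is $X(T)\cap X^N_f$. By Lemma~\ref{lma:ext} and \eqref{eq:euler}, it is empty or smooth of dimension $2Nn-m(T)$.

\begin{lma}\label{lma:truncate}
Let $U=U^1\oplus P\in X^N_f$, where $P$ is a direct sum of projectives $P_i$. Let $\psi_k:U\to M$ be the morphism which is the identity on $U^1$ and sends the generator of each $P_i$ to its component in $V_k$. For large $k$, the image $\psi_kU$ is a point of $X^N_f$ with the same image in $Y^N$ as $U$. The point $U$ lies in the closure of the set of these points.
\end{lma}
\begin{proof}
For large $k$ the map $\psi_k$ is the identity modulo $F^{N+n}$ on the finite dimensional spaces $\wt U_{i''}$. Apply $\psi_k$ to \eqref{eq:gen}. The summands after the first keep their leading terms, so they still form a complement to $F^{-N}$. Hence $\psi_kU$ meets $F^{-N}$ and $F^{-N-m_{i-1}}$ in $\psi_k\wt U_{i'}$ and $\psi_k\wt U_{i''}$. This proves the first claim. The second follows by increasing $N$, since a function on a chart involves only finitely many coordinates.
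\end{proof}

\begin{lma}\label{lma:irreducible}
For $k\ge N$ the set $X(T)_k=\{U\in X(T):U\subset V_k+T\}$ is empty or irreducible. The union of these sets is dense in $X(T)$, and $Y^N(T)$ is empty or irreducible.
\end{lma}
\begin{proof}
Write $(V_k+T)/T=P\oplus T'$, with $P$ projective and $T'$ finite dimensional. The points of $X(T)_k$ are the projective subrepresentations of $P\oplus T'$ with a fixed codimension vector. They are the graphs of the morphisms $P'\to T'$, where $P'\subset P$ has a fixed codimension vector $\mb q$.

Such a $P'$ is given by a representation of dimension vector $\mb q$, together with the images of the generators of $P$. So the $P'$ are parametrised by an open subset of a vector space. The spaces $\Hom(P',T')$ have the constant dimension $\langle P,T'\rangle-\langle P/P',T'\rangle$ and form a vector bundle. This proves the first claim. By Lemma~\ref{lma:truncate} with $U^1=T$, the union is dense, and $Y^N(T)$ is the increasing union of the images of the sets $X(T)_k\cap X^N_f$.
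\end{proof}

The \textbf{type} $\mc T$ of $T$ records the isomorphism class of the sum of its special summands, the number $d$ of its distinct ordinary eigenvalues, and their Jordan types. It does not record the ordinary eigenvalues themselves. By Lemma~\ref{lma:hom}, the \textbf{excess}
\[ \mr{ex}(\mc T):=\gamma(T)-[T,T]+d \]
depends only on the type. The types of the torsion divide $Y^N$ into finitely many constructible strata $Y^N_{\mc T}$.

\begin{prop}\label{prop:strata}
Each non-empty $Y^N_{\mc T}$ is irreducible of dimension $2Nn+\mr{ex}(\mc T)$.
\end{prop}
\begin{proof}
Let $B$ parametrise $d$ distinct ordinary eigenvalues, together with an embedding $\psi:T\to\wt M$ of the corresponding representation of type $\mc T$. It is open in a vector bundle over an open subset of $\C^d$, and has dimension $d+[T,M]$. The pairs $(\psi,\wt U)$ with $\wt U\in Y^N(\psi T)$ form a scheme over $B$. By Lemma~\ref{lma:ext} it is smooth over $B$ of relative dimension $2Nn-m(T)$. Its non-empty fibres are irreducible, so it is irreducible. It maps onto $Y^N_{\mc T}$ with fibres of dimension $[T,T]$.
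\end{proof}

\begin{lma}\label{lma:exist}
Let $T\subset M$ be a sum of special indecomposables with pairwise different tops. Then there is a point $U\in X_f$ whose torsion is the sum of $T$ and of $d$ pairwise non-isomorphic ordinary simples. One can take $d=0$ if $\sigma<n$, and any sufficiently large $d$ if $\sigma=n$.
\end{lma}
\begin{proof}
Put $t_i=\dim T_i$. The assumption gives $t_{i+1}-t_i\le1\le m_i$. So the spaces $U_i=V_{-N-t_i}\oplus T_i$ form a subrepresentation with torsion $T$, and each has index $-N$.

Let $\lambda$ be ordinary and not an eigenvalue on $T(U)$. Since $U$ is commensurable with $V_N$, the map $t-\lambda$ has index $n$ on $\wh V/U_0$. Thus $[E_\lambda(1),M/U]\ge n$. A non-zero morphism $E_\lambda(1)\to M/U$ defines an enlargement of $U$ which raises every index by one. The torsion gains a summand $E_\lambda(1)$ if the morphism lifts to $M$, and is unchanged otherwise. For $\sigma<n$ there is a morphism which does not lift. After $N$ such steps we reach a point of $X_f$.

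If $\sigma=n$, we can raise $d$ by one. We pass to the kernel of a surjection $U\to U/T(U)\to E_\mu(1)$, and then add a subrepresentation $E_\lambda(1)\subset M$ with a new ordinary eigenvalue.
\end{proof}

\subsection{Flatness and Irreducible Components}
We use repeatedly that $\gamma$ is subadditive on short exact sequences.

\begin{proof}[Proof of Theorem~\ref{thm:loci}(1) and Theorem~\ref{thm:components}]
The excess is additive over the eigenvalues. The part $T_\lambda$ with an ordinary eigenvalue $\lambda$ contributes
\[ (\sigma-n)\dim(T_\lambda)_0-[T_\lambda,T_\lambda]+1\le0, \]
with equality exactly if $\sigma=n$ and $T_\lambda$ is simple.

Assume $\gamma\le1$ on bricks. The filtration by bricks gives $\gamma(E)\le[E,E]$ for all indecomposable $E$. So the special summands $T_j$ contribute
\[ \sum_j\big(\gamma(T_j)-[T_j,T_j]\big)-\sum_{j\ne k}[T_j,T_k]\le0, \]
with equality exactly if they are critical and pairwise orthogonal. By Propositions~\ref{prop:model} and~\ref{prop:strata}, $f$ is flat, and the components are the closures of the non-empty strata of excess zero.

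It remains to see which of these strata are non-empty. Let $E$ be critical and $\bar E=E/\mr{soc}\,E$. Then $\gamma(\bar E)\le[\bar E,\bar E]\le[E,E]=\gamma(E)$, so $[\bar E,M]<[E,M]$. Hence $E$ embeds into $M$. Orthogonal indecomposables have different socles and different tops. Therefore the sum of the members of any $C\in\mc C$ embeds into $M$, and Lemma~\ref{lma:exist} applies to it.

Conversely, let $E$ be a brick of minimal length with $\gamma(E)\ge2$. It is special, and it embeds into $M$ by the same argument. Lemma~\ref{lma:exist} gives a non-empty stratum of excess $\gamma(E)-1>0$. So $f$ is not flat.
\end{proof}

\subsection{Reducedness}
For $T\subset\wt M$ and a representation $E$ of $\Delta_r$, let $\rho(E)$ be the rank of $\Ext^1(E,T)\to\Ext^1(E,\wt M)$. The long exact sequence gives
\begin{equation}\label{eq:rho}
[E,\wt M/T]-m(E)=\gamma(E)-\langle E,T\rangle-\rho(E).
\end{equation}

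\begin{lma}\label{lma:smooth}
Assume $[E,\wt M/T]\le m(E)$ for every subrepresentation $E$ of an indecomposable summand of $T$. Then $[T,\wt Q]^1=0$ at a general point of $Y^N(T)$.
\end{lma}
\begin{proof}
If $[T,\wt Q]^1\ne0$, there is a non-zero morphism $\wt Q\to\tau T_j$ for some summand $T_j$. On its image the $\iota_i$ are surjective and injective. So the image is $\tau E$ for some $0\ne E\subset T_j$, and $\wt U/T$ lies in the kernel of a surjection $\xi:\wt M/T\to\tau E$.

Fix $\xi$. For every $\wt U\in Y^N(T)$ with $\wt U/T\subset\ker\xi$, the $\iota_i$ are surjective on $\ker\xi/(\wt U/T)$. By Lemma~\ref{lma:ext}, applied to the quiver Grassmannian of $\ker\xi$, these points have codimension $\langle\wt U/T,\tau E\rangle$ in $Y^N(T)$. Up to scalars, $\xi$ depends on $[\wt M/T,\tau E]-1$ parameters. By \eqref{eq:euler},
\[ [\wt M/T,\tau E]-\langle\wt U/T,\tau E\rangle=[E,\wt M/T]^1+\langle E,\wt U/T\rangle=[E,\wt M/T]-m(E)\le0. \]
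There are finitely many $E$, so the points with $[T,\wt Q]^1\ne0$ have positive codimension.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:loci}(2)]
An exact sequence $0\to T'\to G\to E\to0$ has a connecting map $\partial:\Hom(T',\wt M)\to\Ext^1(E,\wt M)$, which sends $\psi$ to the pushout $\psi_*[G]$. Its rank is $\gamma(T')+\gamma(E)-\gamma(G)$.

Assume $\gamma\le1$ on all indecomposables. Then $f$ is flat and $Y^N$ is Cohen--Macaulay, so it suffices to find a smooth point on each component. Critical representations are now bricks. The torsion $T$ of a general point is therefore a sum of pairwise orthogonal bricks. By the proof of Proposition~\ref{prop:strata}, we may take its embedding into $\wt M$ to be general. Let $E\ne0$ be a subrepresentation of a summand. By Lemma~\ref{lma:bricks}, the number \eqref{eq:rho} can be positive only if $\gamma(E)=1$ and $\langle E,T\rangle=0$. In this case the lemma provides a sequence as above. Here $T'$ is special, because $E$ is, and hence critical. So $\partial$ has rank at least one, and $\rho(E)\ge1$ for a general embedding. Thus Lemma~\ref{lma:smooth} applies, and \eqref{eq:tangent} gives a smooth point.

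Conversely, let $f$ be flat, and let $G$ be an indecomposable of minimal length with $\gamma(G)\ge2$. It is not a brick. Let $T\subset G$ be the brick of dimension vector $(1,\dots,1)$, and put $E=G/T$. By minimality $\gamma(T)=\gamma(E)=1$ and $\partial=0$. We have $\langle E,T\rangle=0$ and $[E,T]\le1$, so $[G]$ spans $\Ext^1(E,T)$. Hence \eqref{eq:rho} equals one for every embedding of $T$.

Since $T$ is critical, there is a component whose general point $\wt U$ has torsion with special part $T$. Then $[E,\wt U/T]=0$, so $[E,\wt Q]\ge[E,\wt M/T]>m(E)$. By \eqref{eq:euler} we get $[E,\wt Q]^1>0$. As $E$ is filtered by subrepresentations of $T$, this forces $[T,\wt Q]^1>0$. By \eqref{eq:tangent}, $Y^N$ is singular at the general point of this component, so it is not reduced.
\end{proof}

\subsection{Rational Singularities}
We use \cite[Theorem~0.1]{Mus01}: a complex variety which is a local complete intersection has rational singularities, and in particular is normal, if and only if all its jet schemes are irreducible.

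\begin{proof}[Proof of Theorem~\ref{thm:loci}(3)]
The points without special torsion form an open subset, because there are finitely many special simples. It is non-empty by Lemma~\ref{lma:exist}, and its strata have excess at most zero. So if $X_f$ is irreducible, then $f$ is flat. Theorem~\ref{thm:components} now shows that $X_f$ is irreducible exactly if $f$ is flat, $\sigma<n$ and no representation is critical. By subadditivity this is the stated condition.

Assume that it holds. Then $\gamma\le0$ everywhere, and $\gamma<0$ on ordinary representations. By parts (1) and (2), a non-empty $Y^N$ is a variety and a local complete intersection. All components of its scheme of $k$-jets have dimension at least $2Nn(k+1)$. It suffices to show that the jets centred at singular points form a set of smaller dimension.

Let $D=\C[\varepsilon]/(\varepsilon^{k+1})$. A jet is a $D$-subrepresentation $W\subset\wt M\otimes D$, with free quotient $Q$, such that the $\iota_i$ are injective on $W$ and surjective on $Q$. Its centre is isomorphic to $\varepsilon^kW$. If the centre is singular, then $T:=T(W)\ne0$ by \eqref{eq:tangent}. The torsion $T$ is a $D$-submodule, which need not be free. The scheme of jets containing $T$ has the tangent space $\Hom_{D\Xi_r}(W/T,Q)$ at $W$. By Lemma~\ref{lma:ext}, the jets with fixed torsion $T$ therefore have dimension at most $2Nn(k+1)-m(T)$.

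Next we count the $D$-subrepresentations $T\subset\wt M\otimes D$ whose underlying representation of $\Delta_r$ has a given type. Only finitely many types occur. Such a $T$ is given by $d$ eigenvalues, a nilpotent element $\varepsilon\in\mr{End}(T)$, and an injective element of
\[ \Hom_{D\Xi_r}(T,\wt M\otimes D)\cong\Hom(T,\wt M), \]
modulo the free action of $\mr{Aut}(T)$. Let $c$ be the number of distinct eigenvalues of $t$ on $T$, including zero. The trace of $\varepsilon$ vanishes on each generalised eigenspace, so $\varepsilon$ depends on at most $[T,T]-c$ parameters. Thus $T$ depends on at most $d-c+[T,M]$ parameters. The jets of this type have dimension at most
\[ 2Nn(k+1)+\gamma(T)+d-c. \]
If $T$ has a special summand, then $c>d$. Otherwise $c=d$ and $\gamma(T)<0$. In both cases the dimension is less than $2Nn(k+1)$.
\end{proof}

%-------------------------------------------------------------------
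\section{Cohomology of Line Bundles}\label{sec:cohomology}
%-------------------------------------------------------------------
From now on $f$ is homogeneous and $\Lambda\ne0$. Put $\mb G^N=(\mb{SGr}^N)^{\times r}$. Let $G_N\cong\mr{Gr}_N(\C^{2N})^{\times r}$ be its closed subscheme given by $V_{-N}\subset U_i\subset V_N$. Forgetting the variables with $a\le-N$ or $b>N$ defines an affine retraction $\mb G^N\to G_N$. The variety $G_N$ is paved by the Schubert cells $\Sigma_S$, where $\Sigma_S$ is cut out of the chart $S=(S_i)$ by the $x^i_{ab}$ with $a>b$.

The Koszul complex of $X^N_f$ in $\mb G^N$ has the terms
\[ \mc K_p=\textstyle\bigwedge^p\big(\bigoplus_i\mc U_i\otimes\mc U_{i+1}^\perp\big). \]
We give the generator $u^i_a\otimes\ell^{i+1}_b$ the degree of $e^i_{ab}$. The Koszul complex $\bar{\mc K}_\bullet$ of $\Fl^f_N$ in $G_N$ is defined in the same way, with the tautological bundles $\bar{\mc U}_i$ and $\bar{\mc U}_i^\perp$ of rank $N$. There is a restriction map of complexes $\mc K_\bullet\to\bar{\mc K}_\bullet$. As graded sheaves, the terms do not depend on $f$.

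\subsection{Reduction to Finite Grassmannians}
\begin{lma}\label{lma:stable}
Let $w\in\Z$. If $N$ is large in terms of $w$, then
\[ H^q(\mb G^N,\mc K_p(\Lambda))_\beta\longrightarrow H^q(G_N,\bar{\mc K}_p(\Lambda))_\beta \]
is bijective for all $p,q$ and all $\beta$ of height at most $w$, and both sides vanish for $p\ge N$. In negative height both sides vanish for all $N,p,q$.
\end{lma}
\begin{proof}
We push $\mc K_p$ forward to $G_N$. By the long exact sequences, it suffices to prove the statements for the local cohomology along each $\Sigma_S$. This is concentrated in one degree. For $\mc K_p(\Lambda)$ it has a basis of monomials
\[ \prod_i(p^i_{S_i})^{k_i}\cdot\prod_{i,\;a>b}(x^i_{ab})^{-1-c^i_{ab}}\cdot\prod_{i,\;a<b}(x^i_{ab})^{c^i_{ab}}\cdot\zeta , \]
where $c^i_{ab}\ge0$ and $\zeta$ is a wedge product of $p$ generators. Restriction kills the monomials having a factor with $a\le-N$ or $b>N$, and maps the others to a basis. Every monomial has height at least
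\[ h(S)=\sum_ik_i|S_i|+\sum_i\sum_{a\in S_i,\,b\notin S_i}(a-b)_+-\sum_i\sum_{a\in S_i,\,b\notin S_{i+1}}(a-b-m_i)_+ . \]
Let $A_i(x)=\#\{a\in S_i:a>x\}$. Then $\#\{b\notin S_i:b\le x\}=A_i(x)+x$. Counting the integers $x$ with $b\le x<a$, we find
\[ \sum_{a\in S_i,\,b\notin S_j}(a-b)_+=\sum_{x\in\Z}A_i(x)\big(A_j(x)+x\big). \]
Omitting the $m_i$ only lowers $h(S)$. Therefore
\[ h(S)\ge\sum_ik_i|S_i|+\frac12\sum_i\sum_x\big(A_i(x)-A_{i+1}(x)\big)^2 . \]
Moreover $|S_i|-|S_{i+1}|=\sum_x(A_i(x)-A_{i+1}(x))$. Going once around the cycle, we see that the second term is at least $\max|S_i|-\min|S_i|$. Some $k_i$ is positive, so $h(S)\ge\max|S_i|$.

Consider a monomial of height at most $w$. Then $|S_i|\le w$ for all $i$, so $w\ge0$, and the indices satisfy $a\le w$ and $b>-w$. Each variable with $a<b$ and each generator of positive height adds its height to the bound $h(S)\ge0$. So all factors satisfy $b-a\le w$, and hence $-2w<a\le w$ and $-w<b\le2w$. For $N\ge2w$ the monomial is not killed, and $p\le9rw^2$.
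\end{proof}

\subsection{An Application of Bott's Theorem}
\begin{lma}\label{lma:bott}
Let $p<N$ and $H^q(G_N,\bar{\mc K}_p(\Lambda))\ne0$. Then $q<p$ or $p=q=0$. If all $k_i$ are positive and $q=p-1$, then $p=1$.
\end{lma}
\begin{proof}
By the Cauchy formula, $\bar{\mc K}_p(\Lambda)$ is a direct sum over the tuples of partitions $(\mu^i)$ of total size $p$. Each summand is an exterior tensor product, with the factor
\[ \mathbb S_\mu\bar{\mc U}\otimes\mathbb S_{\nu'}\bar{\mc U}^\perp\otimes\mc O(k),\qquad(\mu,\nu,k)=(\mu^i,\mu^{i-1},k_i), \]
at the vertex $i$. Here $\nu'$ is the conjugate partition. For $1\le a,b\le N$ put $y_a=k-\mu_a+a-1$ and $z_b=\nu'_b-b$. By Bott's theorem \cite[Section~4.1]{Wey03}, the factor is acyclic if $y_a=z_b$ for some $a,b$. Otherwise its cohomology is an irreducible $\mr{GL}_{2N}$-module in degree $|\kappa|$, where $\kappa=\kappa^i$ is the Young diagram $\{(a,b):y_a<z_b\}$. We consider a summand with no acyclic factor.

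Since $p<N$, we have $\mu_N=0$ and $z_1<y_N$. The $\kappa_a$ numbers $z_b>y_a$ thus lie in the interval $(y_a,y_N]$ of length $\mu_a+N-a$, and they differ from $y_{a+1},\dots,y_N$. Hence $\kappa\subset\mu$, and symmetrically $\kappa\subset\nu$. It follows that
\[ p-q=\sum_i|\mu^i/\kappa^i|=\sum_i|\mu^{i-1}/\kappa^i|\ge0. \]
For a corner $(a,b)$ of $\kappa$, the inequality $y_a<z_b$ reads
\begin{equation}\label{eq:corner}
(\mu_a-\kappa_a)+(\nu'_b-\kappa'_b)\ge k .
\end{equation}
If $p=q$, all $\mu^i$ and $\kappa^i$ coincide. At a vertex with $k_i>0$, \eqref{eq:corner} shows that they are empty.

Now let $q=p-1$ and all $k_i>0$. There are unique vertices $i$ and $j$ with $\mu^i\ne\kappa^i$ and $\mu^{j-1}\ne\kappa^j$, and both differences are single boxes. By \eqref{eq:corner}, $\kappa$ is empty at all other vertices. If $j\ne i+1$, then $\mu^i=\kappa^{i+1}=\emptyset$, which is impossible. So $j=i+1$.

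Let $r\ge2$. Every corner of $\kappa^i$ lies in the row of the added box, so $\mu^i$ is a single row. Likewise $\mu^i=\mu^{j-1}$ is a single column. Hence all $\kappa$ are empty and $p=1$. Let $r=1$, so that $\mu=\nu$. For $k=1$, a corner $(a,b)$ of $\mu$ has $y_a=z_b$, which is excluded. For $k\ge2$, a corner of $\kappa$ would lie in the row and in the column of the added box. Hence $\kappa$ is empty and again $p=1$.
\end{proof}

\subsection{Global Sections}
\begin{lma}\label{lma:dense}
A multihomogeneous polynomial in the $p^i_S$ which vanishes on all schemes $\Fl^f_N$ vanishes on $X_f$.
\end{lma}
\begin{proof}
We may assume that it has a fixed degree $\beta$. On the chart $S$ of $X_f$, let $\mathfrak n$ be the ideal generated by the finitely many variables of negative height. The ideal of $\Fl^f_N$ is generated by variables whose heights tend to infinity with $N$. So our function lies in all powers of $\mathfrak n$. By Proposition~\ref{prop:model}, the ring of the chart is a polynomial ring over a noetherian ring containing the generators of $\mathfrak n$. By Krull's intersection theorem, the function vanishes in a neighbourhood of the zero set of $\mathfrak n$. These zero sets are the preimages of the cells $\Sigma_S$, and they cover $X_f$.
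\end{proof}

\begin{prop}\label{prop:sections}
Let $f$ be homogeneous and flat. Then Theorem~\ref{thm:BW}(1) holds, with a bound for $N$ depending only on $f$ and on the height of $\beta$. The dimension of $\C[\Fl^f]_{\Lambda,\beta}$ does not depend on $f$. If all $k_i$ are positive, the relations in degree $\Lambda$ follow from \eqref{eq:quadrics} with $\ell\le1$.
\end{prop}
\begin{proof}
By Proposition~\ref{prop:model}, $\mc K_\bullet$ resolves the structure sheaf of $X^N_f$. The scheme $\mb G^N$ is separated and has a finite affine cover. So there is a convergent spectral sequence
\[ E_1^{-p,q}=H^q(\mb G^N,\mc K_p(\Lambda))_\beta\ \Longrightarrow\ H^{q-p}(X^N_f,\mc O(\Lambda))_\beta . \]
Let $N$ be large. By Lemmas~\ref{lma:stable} and~\ref{lma:bott}, $E_1$ is finite dimensional and vanishes in positive total degree. Its only term of total degree zero is $H^0(G_N,\mc O(\Lambda))_\beta$, which consists of polynomials in the $p^i_S$ modulo the Pl\"ucker relations. Hence the higher cohomology of $X^N_f$ vanishes, and the polynomials surject onto $H^0$.

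The abutment is zero in negative degrees. So $\dim H^0$ is the Euler characteristic of $E_1$, which does not depend on $f$. The polynomials of degree $(\Lambda,\beta)$ form a finite dimensional space. The subspaces vanishing on $X^N_f$ decrease with $N$, so they are eventually equal to the subspace vanishing on $X_f$. Lemma~\ref{lma:dense} now identifies $H^0$ with $\C[\Fl^f]_{\Lambda,\beta}$. In each height only finitely many $\beta$ occur, which gives the uniform bound.

Let all $k_i$ be positive. By Lemma~\ref{lma:bott}, the only term of total degree $-1$ is $H^0(G_N,\bar{\mc K}_1(\Lambda))_\beta$, so its image is the space of relations. Each $H^0(G_N,\bar{\mc U}_i\otimes\bar{\mc U}^\perp_{i+1}(\Lambda))$ is irreducible under $\mr{GL}_{2N}^{\times r}$, except for $r=k_0=1$, where it is zero. It is therefore spanned by products of Pl\"ucker coordinates with a section $\sum_a\pm p^i_{S\cup a}v_a$ of $\bar{\mc U}_i(1)$ and a section $\sum_b\pm p^{i+1}_{S'\setminus b}v^*_b$ of $\bar{\mc U}^\perp_{i+1}(1)$. The Koszul differential sends such a product to a multiple of \eqref{eq:quadrics} with $\ell=1$.
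\end{proof}

%-------------------------------------------------------------------
\section{The Reduced Ind-Varieties}\label{sec:thin}
%-------------------------------------------------------------------
\subsection{Trace Functions}
Fix a vertex $i$, and let $\omega=\sum_Sp^i_S\,|S\rangle$ be the Pl\"ucker vector of $U_i$ in the completed semi-infinite wedge space. A matrix $g$ supported on one diagonal, other than the main one, acts on this space by a derivation $\wh g$. This action lifts the vector field of $g$ on $\mb{SGr}$. Since $t^kU_i\subset U_i$, the vector field of $t^k$ vanishes on $X_f$. So there are functions $\theta_k$ on $X_f$, of degree $k\delta$, with
\[ \wh{t^k}\,\omega=\theta_k\,\omega\qquad(k\ge1). \]
At a point of $\Fl^f$ the sum $\omega$ is finite, and $\wh{t^k}$ lowers the height. Hence all points of $\Fl^f$ lie in the subscheme $Z_f\subset X_f$ where the $\theta_k$ vanish.

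\begin{prop}\label{prop:product}
Let $f$ be homogeneous and flat with $\sigma<n$. Then there is a torus equivariant isomorphism
\[ X_f\cong\mr{Spec}\,\C[\theta_1,\theta_2,\dots]\times Z_f , \]
compatible with the open sets $X^N_f$ and the bundles $\mc O(\Lambda)$. The points of $\Fl^f$ are dense in $Z_f$.
\end{prop}
\begin{proof}
Write $M=K\oplus M'$, where $K$ belongs to an uncut string. At each vertex $K\cong\C((t^{-1}))$. Let $h_l$ act as $t^{-l}$ on $K$ and as zero on $M'$. The group $\Gamma=1+t^{-1}\C[[t^{-1}]]$ acts on $M$ by the automorphisms $\exp(\sum_{l\ge1}c_lh_l)$. These preserve all $F^a$, and they act on $\omega$ by $\exp(\sum c_l\wh h_l)$. The Heisenberg relations $[\wh{t^k},\wh h_l]=k\delta_{kl}$ of \cite[Chapter~14]{Kac90} show that such an element changes $\theta_k$ to $\theta_k+kc_k$. So the action map $\Gamma\times Z_f\to X_f$ is an isomorphism.

For the last claim it suffices to show that $\Gamma\cdot\Fl^f$ is dense in $X_f$. All special representations are nilpotent, and nilpotent subrepresentations of $M$ lie in $V$. By Theorem~\ref{thm:components} and Lemma~\ref{lma:irreducible}, it is enough to consider a general point $U$ of $X(T)_k$, where $T\subset V_k$ is nilpotent.

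We use the parametrisation from the proof of Lemma~\ref{lma:irreducible}. There $T'$ is nilpotent, and we can take $K\cap V_k$ as one of the summands of $P$. The non-nilpotent part of a general representation of $\Delta_r$ is a sum of pairwise non-isomorphic simples. It is generated by a general vector over any vertex. So $K\cap V_k$ surjects onto the non-nilpotent part of $V_k/U$. Let $U'$ be the projection of $U$ to $V'=V\cap M'$. It follows that $t$ is locally nilpotent on $V'/U'$.

At the vertex $0$, the intersection $U\cap K$ is a free $\C[t]$-module of rank one. We move $U$ by an element of $\Gamma$, such that the generator becomes a power of $t$. This does not change $U'$. Now $U\cap K\subset V$, and $t$ is locally nilpotent on $(V\cap K)/(U\cap K)$. Let $U^1\subset U$ be the preimage of the nilpotent representation $T(U')$. A power of $t$ maps $U^1$ into $U\cap K$, and $t$ is bijective on $K$ and on $V\cap K$. Hence $U^1\subset V$.

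The quotient $U/U^1$ is projective, so Lemma~\ref{lma:truncate} applies. For large $l$, the point $\psi_lU$ lies in $V$, contains $U\cap K$ and projects onto $U'$. Thus $t$ is locally nilpotent on $V/\psi_lU$. Since $\psi_lU$ and $V_{-N}$ are finitely generated, we get $V_{-N'}\subset\psi_lU\subset V_{N'}$ for some $N'$. So the $\psi_lU$ are points of $\Fl^f$, and $U$ lies in their closure.
\end{proof}

\subsection{Proof of Theorems~\ref{thm:BW} and~\ref{thm:thin}}
Let $f$ be as in Theorem~\ref{thm:thin}, and define the $\theta_k$ at a vertex $i$ with $k_i>0$. By Theorem~\ref{thm:loci}(2), $X_f$ is reduced. By Proposition~\ref{prop:product}, $Z_f$ is the reduced closure of $\Fl^f$, and
\[ H^0(X^N_f,\mc O(\Lambda))=\C[\theta_1,\theta_2,\dots]\otimes H^0(Z_f\cap X^N_f,\mc O(\Lambda)). \]
There are no sections of negative height, by Lemma~\ref{lma:stable}. So Proposition~\ref{prop:sections} gives
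\begin{equation}\label{eq:factor}
\C[\Fl^f]_\Lambda\cong\C[\theta_1,\theta_2,\dots]\otimes\C[\Fl^f_{\mr{red}}]_\Lambda .
\end{equation}
In particular the character of $\C[\Fl^f_{\mr{red}}]_\Lambda$ is the same for all such $f$. The kernel of the projection to the reduced ring is $\sum_k\theta_k\C[\Fl^f]_\Lambda$. It lies in the ideal generated by the $\theta_kp^i_S$, which are the coefficients of $\wh{t^k}\omega$.

The non-degenerate tuple $f_i=s_{-m_i}$ satisfies the hypotheses, because $M$ then has no torsion. Its ind-variety is a single orbit of $\mr{SL}_n(\C[t,t^{-1}])$, namely the orbit of the vacuum line in a tensor product of wedge spaces \cite{KP86}. The space $\C[\Fl^f_{\mr{red}}]_\Lambda$ is the graded dual of the span of this orbit. The span is an integrable module generated by a highest weight vector of weight $\Lambda$, so it is $L(\Lambda)$ by \cite[Corollary~10.4]{Kac90}. This proves the character formula of Theorem~\ref{thm:thin}. With \eqref{eq:factor} we obtain Theorem~\ref{thm:BW}(2) for the non-degenerate tuple. By Proposition~\ref{prop:sections} it holds for every flat homogeneous $f$.

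It remains to prove Theorem~\ref{thm:BW}(3) in the degrees $\Lambda$ where some $k_i$ vanish. Delete these vertices and compose the adjacent maps. The resulting homogeneous tuple $f'$ on a shorter cycle is flat, since its corank conditions are among those of $f$. Forgetting the deleted spaces gives a surjection $\C[\Fl^{f'}]_\Lambda\to\C[\Fl^f]_\Lambda$. It is bijective by part (2). By Proposition~\ref{prop:sections} for $f'$, all relations in degree $\Lambda$ follow from \eqref{eq:quadrics}. This also completes the description of the relations in Theorem~\ref{thm:thin}.\qed

\subsection{The Partial Degenerations}
Let $r=n$, and let each $J_i$ be empty or $\{1\}$. These are the partial degenerations of \cite[Section~5.5]{Pue22}. If all $J_i=\{1\}$, we obtain the degenerate affine flag variety $\Fl^a(\wh{\mathfrak{gl}}_n)$.

\begin{cor}\label{cor:partial}
Every partial degeneration is flat, and $X_f$ is reduced.
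\begin{enumerate}
\item If some $J_i$ is empty, then $X_f$ is irreducible and normal with rational singularities, and $\C[\Fl^f_{\mr{red}}]_\Lambda$ has the character of $L(\Lambda)$.
\item If all $J_i=\{1\}$, then $X_f$ has one component $X_d$ for each $d\ge0$. The closure of the points of $\Fl^a(\wh{\mathfrak{gl}}_n)$ contains $X_0$, and it contains no other component.
\end{enumerate}
\end{cor}
\begin{proof}
We have $\gamma\le0$ on simples. The pairs $(i,1)$ lie on different strings, so $\sigma$ is the number of non-empty $J_i$. Everything except the last sentence now follows from the main theorems and the proof of Lemma~\ref{lma:exist}, started at the torsion free point $V_0$.

In case (2) we have $M=V_0\oplus F^0$ as representations. The graphs of the morphisms $V_0\to F^0$ form an open part of $X_0$. Their truncations from Lemma~\ref{lma:truncate} are points of $\Fl^f$. For $d>0$, the component $X_d$ contains the points $P\oplus\bigoplus_{j=1}^dE_{\lambda_j}(1)$, with $V_0/P\cong\bigoplus_{j=1}^dE_{\mu_j}(1)$ and general $\lambda_j,\mu_j$. The function $\theta_1$ takes the value $\sum\lambda_j-\sum\mu_j$ there, so $X_d\not\subset Z_f$.
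\end{proof}

\begin{ex}
Let $r=n$ and $J_i=\{0,1\}$ for all $i$. Then $\gamma=1$ on all nilpotent indecomposables, and $\sigma=n$. So $f$ is flat, $X_f$ is reduced, and the critical representations are the nilpotent bricks. An element of $\mc C$ is a non-crossing system of arcs on a circle. By matching brackets, it corresponds to a pair of subsets of $\Z_n$ of equal size, the tops and the socles. Hence $|\mc C|=\binom{2n}{n}$. This replaces the Catalan number of \cite[Theorem~A]{CFFFR17}.
\end{ex}

\begin{ex}
Let $r=1$ and $J_0=\{1,\dots,n,2n+1\}$. Then $\dim\ker t=n+1$ and $\dim\ker t^2=2n+2$. This degeneration of the affine Grassmannian is flat, and $X_f$ is not reduced.
\end{ex}

\subsection{A Character Identity}
For $1\le s<n$, let $\mathfrak g\subset\mathfrak{sl}_{n+s}$ consist of the block lower triangular matrices with diagonal blocks $(0_s,x,0_s)$, where $x\in\mathfrak{sl}_{n-s}$. It has dimension $n^2-1$.

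\begin{cor}\label{cor:FS}
For every $k\ge1$, the subspace generated by $\mathfrak g[t,t^{-1}]$ from the highest weight vector of the level $k$ vacuum module of $\wh{\mathfrak{sl}}_{n+s}$ has the same graded dimension, for the energy grading, as the level $k$ vacuum module of $\wh{\mathfrak{sl}}_n$.
\end{cor}

For $n=2$ this is the identity of B.~Feigin and A.~Stoyanovsky \cite{FS93} between the principal subspace of $\wh{\mathfrak{sl}}_3$ and the vacuum module of $\wh{\mathfrak{sl}}_2$.

\begin{proof}
Take $r=1$ and $J_0=\{1,\dots,s\}$. Then $\sigma=s$ and $X_f$ is irreducible. As a $\C[t]$-module,
\[ V\cong\C[t]^s\oplus\C[t,t^{-1}]^{n-s}\oplus\big(\C[t,t^{-1}]/\C[t]\big)^s \]
is a subquotient of $\C[t,t^{-1}]^{n+s}$. Taking preimages embeds $\Fl^f_{\mr{red}}$ into the affine Grassmannian of $\mr{SL}_{n+s}$. On Pl\"ucker vectors this is the wedge product with a fixed monomial, so it is linear, injective and preserves the energy.

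Let $G\subset\mr{SL}_{n+s}$ be the connected group with Lie algebra $\mathfrak g$. The image contains the $G(\C[t,t^{-1}])$-orbit of the standard lattice. This orbit consists of the lattices of index zero which project onto $\C[t]^s$ in the first block and meet the last block in $\C[t]^s$. It contains the image of every $U$ with $U\oplus F^0=\wh V$. These points are dense, since $Z_f$ is irreducible. Hence the span of the orbit in the vacuum module is the graded dual of $\C[\Fl^f_{\mr{red}}]_{k\Lambda_0}$. The group is generated by real root subgroups, so this span is the subspace in the statement. We conclude by Theorem~\ref{thm:thin}.
\end{proof}

\begin{thebibliography}{99}
\bibitem{CFFFR17} G.~Cerulli Irelli, X.~Fang, E.~Feigin, G.~Fourier, M.~Reineke, \emph{Linear degenerations of flag varieties}, Math. Z. 287 (2017), 615--654.
\bibitem{CFFFR20} G.~Cerulli Irelli, X.~Fang, E.~Feigin, G.~Fourier, M.~Reineke, \emph{Linear degenerations of flag varieties: partial flags, defining equations, and group actions}, Math. Z. 296 (2020), 453--477.
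\bibitem{CFR12} G.~Cerulli Irelli, E.~Feigin, M.~Reineke, \emph{Quiver Grassmannians and degenerate flag varieties}, Algebra Number Theory 6 (2012), 165--194.
\bibitem{CFR26} G.~Cerulli Irelli, E.~Feigin, M.~Reineke, \emph{Extremality of principal quiver Grassmannians}, arXiv:2607.20336.
\bibitem{CB92} W.~Crawley-Boevey, \emph{Lectures on representations of quivers}, Oxford, 1992.
\bibitem{FS93} B.~Feigin, A.~Stoyanovsky, \emph{Quasi-particles models for the representations of Lie algebras and geometry of flag manifold}, arXiv:hep-th/9308079.
\bibitem{Fei12} E.~Feigin, \emph{$\mathbb G_a^M$ degeneration of flag varieties}, Selecta Math. 18 (2012), 513--537.
\bibitem{FF13} E.~Feigin, M.~Finkelberg, \emph{Degenerate flag varieties of type A: Frobenius splitting and BW theorem}, Math. Z. 275 (2013), 55--77.
\bibitem{FFR17} E.~Feigin, M.~Finkelberg, M.~Reineke, \emph{Degenerate affine Grassmannians and loop quivers}, Kyoto J. Math. 57 (2017), 445--474; arXiv:1410.0777.
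\bibitem{Kac90} V.~Kac, \emph{Infinite dimensional Lie algebras}, third edition, Cambridge University Press, 1990.
\bibitem{KP86} V.~Kac, D.~Peterson, \emph{Lectures on the infinite wedge representation and the MKP hierarchy}, S\'em. Math. Sup. 102, Montr\'eal, 1986, 141--184.
\bibitem{Kas89} M.~Kashiwara, \emph{The flag manifold of Kac--Moody Lie algebra}, in: Algebraic analysis, geometry, and number theory, Johns Hopkins University Press, 1989, 161--190.
\bibitem{Kat20} S.~Kato, \emph{Frobenius splitting of thick flag manifolds of Kac--Moody algebras}, arXiv:1707.03773.
\bibitem{Mus01} M.~Musta\c{t}\u{a}, \emph{Jet schemes of locally complete intersection canonical singularities}, Invent. Math. 145 (2001), 397--424.
\bibitem{MWY22} D.~Muthiah, A.~Weekes, O.~Yacobi, \emph{The equations defining affine Grassmannians in type A and a conjecture of Kreiman, Lakshmibai, Magyar, and Weyman}, arXiv:1708.06076.
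\bibitem{Pue22} A.~P\"utz, \emph{Degenerate affine flag varieties and quiver Grassmannians}, arXiv:2003.07909.
\bibitem{Sch92} A.~Schofield, \emph{General representations of quivers}, Proc. London Math. Soc. 65 (1992), 46--64.
\bibitem{Tel00} C.~Teleman, \emph{The quantization conjecture revisited}, Ann. of Math. 152 (2000), 1--43.
\bibitem{Wey03} J.~Weyman, \emph{Cohomology of vector bundles and syzygies}, Cambridge University Press, 2003.
\end{thebibliography}

\end{document}
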